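\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\trip}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sharp Well Posedness and Optimal Vaccinations\\ in a NonLocal SIR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the age structured $SIR$ model of Colombo and Garavello, in which vaccines are given at $N$ fixed ages or at $N$ fixed times. We prove global well posedness in $\LL1$, for measurable controls, whenever the integrals of the transmission kernel along unit segments parallel to the diagonal are essentially bounded. For bounded mortality and recovery rates this condition is also necessary, and our Lipschitz constant has the optimal order of growth in the exponent. We then settle the existence of optimal strategies, with no compactness constraint on the controls. If only susceptible individuals are vaccinated, optimal strategies exist for every $N$. If the whole population is, they exist for $N=1$ and may fail to exist for every $N\ge2$. In the latter case we identify the relaxed problem.
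\end{abstract}

\section{Introduction}\label{sec:I}

The purpose of this paper is to determine for which transmission kernels an age structured epidemic model with vaccinations is well posed, and for which costs a best vaccination strategy exists.

The densities $S,I,R$ of susceptible, infected and recovered individuals depend on time $t\in\II$ and age $a\in\R^+$, where $\II$ is $[0,T]$ or $[0,+\infty[$. They solve the system, see~\cite{Inaba,KM},
\begin{equation}\label{eq:SIR}
\begin{aligned}
\partial_tS+\partial_aS&=-d_S\,S-S\textstyle\int_{\R^+}\lambda(a,a')\,I(t,a')\dd a',\\
\partial_tI+\partial_aI&=-(d_I+r_I)\,I+S\textstyle\int_{\R^+}\lambda(a,a')\,I(t,a')\dd a',\\
\partial_tR+\partial_aR&=-d_R\,R+r_I\,I .
\end{aligned}
\end{equation}
The mortalities $d_S,d_I,d_R$ and the recovery rate $r_I$ are functions of $(t,a)$. Colombo and Garavello~\cite{CG} introduced two policies in~\eqref{eq:SIR}. In the first, a fraction $\eta_j(t)\in[0,1]$ is vaccinated at the ages $0<\bar a_1<\dots<\bar a_N$:
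\begin{equation}\label{eq:ages}
(S,I,R)(t,\bar a_j+)=\big((1-\eta_j(t))S,\;I,\;R+\eta_j(t)S\big)(t,\bar a_j-).
\end{equation}
In the second, a fraction $\nu_j(a)\in[0,1]$ is vaccinated at the times $0<\bar t_1<\dots<\bar t_N$ in $\II$:
\begin{equation}\label{eq:times}
(S,I,R)(\bar t_j+,a)=\big((1-\nu_j(a))S,\;I,\;R+\nu_j(a)S\big)(\bar t_j-,a).
\end{equation}
We call both the $\bar a_j$ and the $\bar t_j$ the \emph{dates}. If only susceptible individuals receive a dose, the cost is
\begin{equation}\label{eq:cost}
\CC_S=\sum_{j=1}^N\int_\II\eta_j(t)\,S(t,\bar a_j-)\dd t,
\qquad\text{respectively}\qquad
\CC_S=\sum_{j=1}^N\int_{\R^+}\nu_j(a)\,S(\bar t_j-,a)\dd a .
\end{equation}
If doses go to the whole population, the cost $\CC_P$ is given by~\eqref{eq:cost} with $S+I+R$ in place of $S$. The effect of a campaign is $\EE=\int_\II\int_{\R^+}\varphi\,I\dd a\dd t$, for a measurable weight $\varphi(t,a)\ge0$. With $\CC=\CC_S$ or $\CC=\CC_P$, the problems posed in~\cite{CG} are
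\begin{equation}\label{eq:opt}
\min\{\CC:\ \EE\le\EE_*\}\qquad\text{and}\qquad\min\{\EE:\ \CC\le\CC_*\}.
\end{equation}

Well posedness is proved in~\cite[Theorems~2.1 and~2.2]{CG} for $\BV$ data and controls. There, the kernel and the rates are bounded, Lipschitz continuous and of bounded variation in $a$. Optimal strategies are obtained after restricting the controls to a strongly compact set, see also~\cite{CG2}. The later framework~\cite{CGMR} admits $\LL1$ data, several velocities and nonlocal births. When applied to~\eqref{eq:SIR} it requires a bounded kernel, and it does not contain the jumps~\eqref{eq:ages}. The kernel is bounded also in the recent~\cite{MP}. Unbounded susceptibilities are treated in~\cite{Inaba2}, in a model without ageing. Concerning control, \cite{AS} proves the existence of optimal vaccination rates that are piecewise constant in age and space, in a model with diffusion. In~\cite{ADP} age is a static parameter, and the problem is reduced to a single vaccination at the initial time.

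Below, all the regularity assumptions of~\cite{CG} are removed, and the boundedness of $\lambda$ is replaced by an integral condition which is necessary and sufficient when the rates are bounded. Problems~\eqref{eq:opt} are then studied in the class of all measurable controls. The answer depends on the cost: $\CC_S$ always leads to existence, while $\CC_P$ does so, in general, only for $N=1$.

Some of our tools are classical. We integrate along characteristics, as in~\cite{CG,Inaba}, in a norm reminiscent of those used for discrete kinetic models~\cite{Tartar}. The change of control variable~\eqref{eq:q} is a discrete analogue of the one that linearizes stationary vaccination problems in~\cite{CCF,Muller}. Relaxation by rapidly oscillating controls is standard, see~\cite{Warga}. The key estimate is Lemma~\ref{lem:G}, a Gronwall inequality whose kernel need not be small on short time intervals.

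Section~\ref{sec:SIR} states the results on the $SIR$ model. Section~\ref{sec:A} presents the general system on which they rest, and Section~\ref{sec:P} contains the proofs.

\section{The Controlled SIR Models}\label{sec:SIR}

Assign initial data $(S_o,I_o,R_o)$ at $t=0$ and boundary data $(S_b,I_b,R_b)$ at $a=0$. All given functions are Borel measurable, and we assume:
\begin{enumerate}[align=left]
\item[\textbf{(K)}] $\lambda\ge0$ and, for one $T>0$ and hence for all,
\[
\kappa_T=\esssup_{a,a'>0}\int_0^T\lambda(a+s,a'+s)\dd s<+\infty .
\]
\item[\textbf{(dr)}] $d_S,d_I,d_R,r_I\in\LL1_{\rm loc}(\II\times\R^+;\R^+)$.
\item[\textbf{(IB)}] $S_o,I_o,R_o\in\LL1(\R^+;\R^+)$ and $S_b,I_b,R_b\in\LL1_{\rm loc}(\II;\R^+)$.
\end{enumerate}
The signs of $\lambda$ and of the rates are tacit in~\cite{CG}, where they are needed for positivity and for the global bounds. Condition~\textbf{(K)} holds for bounded kernels and for products $\ell_1(a)\,\ell_2(a')$ with $\ell_1\in\LL p$ and $\ell_2\in\LL{p'}$, $1\le p\le\infty$. It fails for $|a-a'|^{-\varepsilon}$, however small $\varepsilon>0$ is.

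Fix a positive $T\in\II$. We label the cohorts by $x=a-t\in X=\left]-T,+\infty\right[$ and put
\[
U(t,x)=(S,I,R)(t,x+t),\qquad
U_o(x)=\begin{cases}(S_o,I_o,R_o)(x)&x\ge0,\\(S_b,I_b,R_b)(-x)&x<0.\end{cases}
\]
Before birth we set $U(t,x)=U_o(x)$, and we extend $\lambda$ and the rates by zero to negative ages. With the rates evaluated at $(t,x+t)$, system~\eqref{eq:SIR} reads
\begin{equation}\label{eq:U}
\partial_tU=B_\Lambda U,\quad
B_\Lambda=\begin{bmatrix}-d_S-\Lambda&0&0\\ \Lambda&-d_I-r_I&0\\0&r_I&-d_R\end{bmatrix},\quad
\Lambda(t,x)=\int_X\lambda(x+t,y+t)\,U_2(t,y)\dd y .
\end{equation}
Cohort $x$ meets the $j$-th date at the time $\theta_j(x)=\bar a_j-x$ under~\eqref{eq:ages}, and at the time $\theta_j(x)=\bar t_j$ under~\eqref{eq:times}. Let
\[
X_j=\{x\in X:\ 0<\theta_j(x)\le T,\ x+\theta_j(x)>0\}.
\]
On $X_j$ set $h_j(x)=\eta_j(\bar a_j-x)$, respectively $h_j(x)=\nu_j(x+\bar t_j)$. Elsewhere set $h_j=0$. Both policies then take the form
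\begin{equation}\label{eq:jump}
U(\theta_j(x),x)=P(h_j(x))\,U(\theta_j(x)-,x)\quad(x\in X_j),\qquad
P(h)=\begin{bmatrix}1-h&0&0\\0&1&0\\h&0&1\end{bmatrix}.
\end{equation}
Throughout, $|\cdot|$ is the $\ell^1$ norm of vectors and the induced norm of matrices, and
\[
\trip U=\int_X\sup_{t\in[0,T]}|U(t,x)|\dd x .
\]
This norm dominates $\sup_{t\le T}\|(S,I,R)(t)\|_{\LL1(\R^+)}$.

\begin{definition}\label{def:sol}
A \emph{solution} on $[0,T]$ is a measurable $U$ with $\trip U<+\infty$ such that, for a.e.~$x$,
\begin{enumerate}
\item $\int_0^T\!\int_X\lambda(x+t,y+t)\,|U_2(t,y)|\dd y\dd t<+\infty$;
\item $U(\cdot,x)$ is right continuous and piecewise absolutely continuous, $U(0,x)=U_o(x)$, \eqref{eq:U} holds for a.e.~$t$, and the only jumps are those in~\eqref{eq:jump}.
\end{enumerate}
A solution on $\II$ is a solution on every $[0,T]\subseteq\II$.
\end{definition}

For nonnegative $U$ the condition $\trip U<+\infty$ is automatic, since $|U(\cdot,x)|$ does not increase. Under the assumptions of~\cite{CG}, the solutions constructed there satisfy Definition~\ref{def:sol}. Define
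\begin{equation}\label{eq:GH}
H(z)=(1+z)\,e^{z^2},\qquad G(z)=1+z\,H(z).
\end{equation}

\begin{theorem}\label{thm:wp}
Assume \textbf{\textup{(K)}}, \textbf{\textup{(dr)}} and \textbf{\textup{(IB)}}. For either policy, any dates and any measurable control with values in $[0,1]^N$, there is a unique solution on $\II$. It is nonnegative. The map $t\mapsto(S,I,R)(t)$ is continuous into $\LL1(\R^+;\R^3)$, except for the jumps at the times $\bar t_j$ under~\eqref{eq:times}. If $\tilde U$ is the solution with datum $\tilde U_o$ and control $\tilde h$, and $M=\|\tilde U_o\|_{\LL1(X)}$, then
\begin{equation}\label{eq:stab}
\trip{U-\tilde U}\le G(2\kappa_TM)\Big(\|U_o-\tilde U_o\|_{\LL1(X)}+2\sum_{j=1}^N\int_{X_j}|h_j-\tilde h_j|\,\tilde U_{o,1}\dd x\Big).
\end{equation}
\end{theorem}

Thus the solution is Lipschitz continuous in the control with respect to the $\LL\infty$ norm, as in~\cite{CG}. If $\tilde U_{o,1}$ is bounded, it is so also with respect to the $\LL1$ norm. The next result shows that neither~\textbf{(K)} nor the square in~\eqref{eq:GH} can be improved.

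\begin{theorem}\label{thm:sharp}
Consider~\eqref{eq:SIR} with no vaccination, zero boundary data and $R_o=0$. Call $\bar U$ the disease free solution, i.e., the one with $I\equiv0$ and initial datum $(S_o,0,0)$.
\begin{enumerate}
\item Let the rates take values in $[0,D]$ and let $\lambda\ge0$ violate \textbf{\textup{(K)}}. For every $\varepsilon>0$ there are nonnegative step functions $S_o,I_o$ with $\|S_o\|_{\LL1}=1$ and $\|I_o\|_{\LL1}=\varepsilon$, such that any nonnegative solution $U$ with these data satisfies $\|U(T)-\bar U(T)\|_{\LL1}\ge e^{-DT}/4$.
\item Let the rates vanish. For every $n\ge2$ there are a Lipschitz continuous, compactly supported $\lambda\ge0$ with $\kappa_1=2$, and nonnegative step functions $S_o,I_o$ with $\|S_o\|_{\LL1}=n$ and $\|I_o\|_{\LL1}=1$, such that the solutions $U^\varepsilon$ with data $(S_o,\varepsilon I_o,0)$ satisfy
\[
\liminf_{\varepsilon\to0+}\ \varepsilon^{-1}\,\|U^\varepsilon(1)-\bar U(1)\|_{\LL1}\ge2^{n(n-1)} .
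\]
\end{enumerate}
\end{theorem}

Hence, for bounded rates, \emph{\textbf{\textup{(K)}} holds if and only if nonnegative solutions exist, are unique and depend Lipschitz continuously on the data on bounded subsets of $\LL1$}. Without~\textbf{(K)}, even uniform continuity is impossible. Moreover, \eqref{eq:stab} fails for any $G$ with $\ln G(z)=o(z^2)$. We do not determine the best constant in the exponent.

We turn to~\eqref{eq:opt}. The fraction of cohort $x$ that is reached by the campaign for the first time at the $j$-th date is
\begin{equation}\label{eq:q}
q_j(x)=h_j(x)\prod_{i<j}(1-h_i(x)).
\end{equation}
Given a solution $U$, let $V$ solve the linear system $\partial_tV=B_\Lambda V$, $V(0)=U_o$, with the same $\Lambda$ as $U$ but without jumps. The cost
\begin{equation}\label{eq:rel}
\CC_P^{\rm rel}=\sum_{j=1}^N\int_{X_j}q_j(x)\,|V(\theta_j(x),x)|\dd x
\end{equation}
counts the doses given to the whole population, omitting repeated doses to the same individual. If $\II=\R^+$, we take $T=+\infty$ in the definitions of $X$ and $X_j$. For $N=1$ we have $\CC_P^{\rm rel}=\CC_P$.

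\begin{theorem}\label{thm:exist}
Assume \textbf{\textup{(K)}}, \textbf{\textup{(dr)}} and \textbf{\textup{(IB)}}, and consider either policy. Let $\CC=\CC_S$ or $\CC=\CC_P^{\rm rel}$ with any $N$, or let $\CC=\CC_P$ with $N=1$. Then each problem in~\eqref{eq:opt} has a solution among all measurable controls with values in $[0,1]^N$, provided its constraint can be met. The same holds if the dates are optimized too, within a given nondegenerate compact interval of positive ages or times.
\end{theorem}

The remaining case is different, even under the assumptions of~\cite{CG}.

\begin{theorem}\label{thm:non}
Fix $N\ge2$ and either policy. Let $\II=[0,100]$, $\varphi\equiv1$ and $d_S=d_I=d_R=0$. There exist dates, nonnegative compactly supported $\BV$ data, nonnegative compactly supported Lipschitz functions $\lambda,r_I$, and constants $b,\alpha>0$ such that, for every $c\in\left]1/2,1\right[$,
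\[
\inf\{\EE:\ \CC_P\le c\}=b-\alpha c,\qquad\inf\{\CC_P:\ \EE\le b-\alpha c\}=c ,
\]
and neither infimum is attained by a measurable control. The infima over piecewise constant controls are the same.
\end{theorem}

In this example one would like to vaccinate half of every cohort at the first date, and part of the \emph{other} half at the second date. The control can only approximate this, by alternating between thinner and thinner groups of cohorts. Such oscillations always lead to the cost~\eqref{eq:rel}.

\begin{theorem}\label{thm:rel}
Assume \textbf{\textup{(K)}}, \textbf{\textup{(dr)}} and \textbf{\textup{(IB)}}. Let $\II=[0,T]$, let $\varphi$ be bounded and fix the dates. For every control $h$ we have $\CC_P^{\rm rel}(h)\le\CC_P(h)$, and there are piecewise constant controls $h^\ell$ with values in $\{0,1\}^N$ such that
\[
\EE(h^\ell)\to\EE(h),\qquad\CC_P(h^\ell)\to\CC_P^{\rm rel}(h).
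\]
Consequently, for all but countably many positive levels $\EE_*$ and $\CC_*$, the infima in~\eqref{eq:opt} for $\CC_P$ equal the minima for $\CC_P^{\rm rel}$.
\end{theorem}

\section{Analytic Results}\label{sec:A}

Theorem~\ref{thm:wp} is a special case of a result on $n$ compartments. We call a matrix \emph{compartmental} if its off diagonal entries are nonnegative and its column sums are nonpositive. We call it \emph{substochastic} if its entries are nonnegative and its column sums are at most $1$.

Let $(X,\mathrm{d}x)$ be a $\sigma$-finite measure space and let $\theta_1<\dots<\theta_N$ be measurable real functions on $X$. For $u\colon[0,T]\times X\to\R^n$ consider
\begin{equation}\label{eq:gen}
\left\{\begin{aligned}
&\partial_tu=\big(\Gamma(t,x)+A[u](t,x)\big)\,u,\\
&u(\theta_j(x),x)=P_j(x)\,u(\theta_j(x)-,x)\quad\text{if }\theta_j(x)\in\left]0,T\right],\\
&u(0,x)=u_o(x),
\end{aligned}\right.
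\end{equation}
where $A[u](t,x)=\sum_{i=1}^n\int_XA_i(t,x,y)\,u_i(t,y)\dd y$. Solutions are understood as in Definition~\ref{def:sol}, with the function $k$ below in place of $\lambda$ and $|u|$ in place of $|U_2|$.

\begin{theorem}\label{thm:gen}
Let $\Gamma$, $A_i$ and $P_j$ be measurable and assume that
\begin{enumerate}[label=\textbf{\textup{(G.\arabic*)}},align=left]
\item $\Gamma(t,x)$ and $A_i(t,x,y)$ are compartmental and $P_j(x)$ is substochastic;
\item $\int_0^T|\Gamma(t,x)|\dd t<+\infty$ for a.e.~$x$;
\item $|A_i|\le k$ for all $i$, where $\int_0^Tk(t,x,y)\dd t\le\kappa$ for a.e.~$(x,y)$.
\end{enumerate}
Then, for every $u_o\in\LL1(X;(\R^+)^n)$, problem~\eqref{eq:gen} has a unique solution $u$. It is nonnegative and $|u(t,x)|\le|u_o(x)|$. If $\tilde u$ is any solution, of any sign, with datum $\tilde u_o$ and jump matrices $\tilde P_j$, then
\begin{equation}\label{eq:genstab}
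\trip{u-\tilde u}\le G\big(\kappa\,\trip{\tilde u}\big)\int_XF\dd x,
\end{equation}
where $F(x)=|u_o(x)-\tilde u_o(x)|+\sum_{j:\,0<\theta_j(x)\le T}\big|(P_j-\tilde P_j)(x)\,\tilde u(\theta_j(x)-,x)\big|$.
\end{theorem}

This covers, for instance, models with latency, waning immunity or imperfect vaccines. It relies on all the compartments of a cohort moving together. Systems with different velocities, for which see~\cite[Theorem~3.1]{CG} and~\cite{CGMR}, are not considered here.

\section{Proofs}\label{sec:P}

\subsection{Preliminary Estimates}

\begin{lemma}\label{lem:lin}
Let $B\in\LL1([0,T];\R^{n\times n})$ be compartmental, let the $P_j$ be substochastic, and let $f\in\LL1([0,T];\R^n)$, $f_j\in\R^n$. The solution to $\dot v=Bv+f$, $v(\theta_j)=P_j\,v(\theta_j-)+f_j$ satisfies
\[
|v(t)|\le|v(0)|+\int_0^t|f|\dd\tau+\sum_j|f_j| .
\]
If $f=0$, all $f_j=0$ and $v(0)\ge0$, then $v\ge0$.
\end{lemma}

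\begin{proof}
The matrix $B+|B|\,\mathrm{Id}$ has nonnegative entries. By the Peano--Baker series so does its propagator, and hence so does the propagator of $B$. The sum of the components of a nonnegative solution to $\dot v=Bv$ does not increase. Thus the propagator of $B$ is substochastic, and so are its products with the $P_j$. Substochastic matrices have norm at most $1$, and Duhamel's formula concludes the proof.
\end{proof}

The same series shows that $v$ depends measurably on any parameter on which the data depend measurably.

\begin{lemma}\label{lem:G}
Let $\mu$ be a measure on $X$ with $\mu(X)=M<+\infty$. Let $k\ge0$ satisfy $\int_0^Tk(t,x,y)\dd t\le\kappa$ for $\mu\otimes\mu$-a.e.~$(x,y)$. Set $z=\kappa M$ and
\[
(Kw)(t,x)=\int_0^t\!\!\int_Xk(\tau,x,y)\,w(\tau,y)\dd\mu(y)\dd\tau .
\]
Then, for $\mu$-a.e.~$x$ and all $t\in[0,T]$:
\begin{enumerate}
\item $K^\ell1\le z^\ell/\lfloor\ell/2\rfloor!$ for all $\ell\ge0$, so that $\sum_{\ell\ge0}K^\ell1\le H(z)$.
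\item Let $0\le w(t,x)\le w^*(x)$ and $w\le f+Kw$, where $w^*,f\in\LL1(\mu)$ are nonnegative and independent of $t$. Then $w\le f+\kappa H(z)\int_Xf\dd\mu$. If $f$ is constant, then $w\le H(z)f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar k(s)=\int_X\int_Xk(s,y,y')\dd\mu(y')\dd\mu(y)$, so that $\int_0^T\bar k\le\kappa M^2$. Let $\psi\ge0$ depend on $t$ only. Since $K\psi$ is nondecreasing in time,
\[
(K^2\psi)(t,x)\le\int_X\Big(\int_0^tk(\tau,x,y)\dd\tau\Big)(K\psi)(t,y)\dd\mu(y)
\le\kappa\int_0^t\bar k(s)\,\psi(s)\dd s .
\]
The right hand side again depends on $t$ only. By induction,
\[
K^{2i}1\le\frac1{i!}\Big(\kappa\int_0^t\bar k\Big)^i\le\frac{z^{2i}}{i!}.
\]
Together with $K1\le z$, this proves 1.

For a nonnegative $f=f(x)$ we have $Kf\le\kappa\int f\dd\mu$, and so $K^{\ell+1}f\le\kappa\big(\int f\dd\mu\big)K^\ell1$. The same holds for $w^*$, whence $K^{L}w^*\to0$ as $L\to\infty$. Iterating the inequality in 2 gives $w\le\sum_{\ell<L}K^\ell f+K^Lw^*$. Both claims follow on letting $L\to\infty$.
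\end{proof}

\subsection{Proofs Related to Section~\ref{sec:A}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
\textbf{Existence.} Set $m=|u_o|$, and let $\mathcal X$ be the set of measurable $w\ge0$ with $|w(t,x)|\le m(x)$. For $w\in\mathcal X$ the matrix $A[w]$ is compartmental, and $\int_0^T|A[w](t,x)|\dd t\le\kappa\|m\|_{\LL1}$ for a.e.~$x$. Let $\mathcal Tw$ solve the linear problem obtained from~\eqref{eq:gen} by replacing $A[u]$ with $A[w]$. By Lemma~\ref{lem:lin}, $\mathcal Tw\in\mathcal X$.

The difference $\mathcal Tw-\mathcal T\bar w$ solves the same linear problem with zero datum and source $A[w-\bar w]\,\mathcal T\bar w$. Therefore
\begin{equation}\label{eq:T}
|\mathcal Tw-\mathcal T\bar w|(t,x)\le m(x)\int_0^t\!\!\int_Xk(\tau,x,y)\,|w-\bar w|(\tau,y)\dd y\dd\tau .
\end{equation}
Let $w^0=0$ and $w^{\ell+1}=\mathcal Tw^\ell$, and take $\mathrm d\mu=m\dd x$ in Lemma~\ref{lem:G}. By induction, $|w^{\ell+1}-w^\ell|\le m\,K^\ell1$. The bounds in Lemma~\ref{lem:G} are summable, so there is $u\in\mathcal X$ with $|w^\ell-u|\le\varepsilon_\ell\,m$ for some constants $\varepsilon_\ell\to0$. By~\eqref{eq:T}, $\mathcal Tu=u$. Hence $u$ is a solution.

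\textbf{Stability and uniqueness.} Let $u$ be the solution just constructed. The difference $\delta=u-\tilde u$ solves
\[
\partial_t\delta=(\Gamma+A[u])\,\delta+A[\delta]\,\tilde u,\qquad
\delta(\theta_j)=P_j\,\delta(\theta_j-)+(P_j-\tilde P_j)\,\tilde u(\theta_j-).
\]
Set $\tilde m(x)=\sup_t|\tilde u(t,x)|$ and $W(t,x)=\int_0^t\int_Xk(\tau,x,y)\,|\delta(\tau,y)|\dd y\dd\tau$, so that $W\le\kappa\trip\delta$. Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:delta}
|\delta(t,x)|\le F(x)+\tilde m(x)\,W(t,x).
\end{equation}
Inserting~\eqref{eq:delta} in the definition of $W$ yields $W\le\kappa\|F\|_{\LL1}+KW$, where now $\mathrm d\mu=\tilde m\dd x$. By Lemma~\ref{lem:G}, $W\le\kappa H(z)\|F\|_{\LL1}$ $\mu$-a.e., with $z=\kappa\trip{\tilde u}$. Take the supremum over $t$ in~\eqref{eq:delta} and integrate to obtain~\eqref{eq:genstab}. Uniqueness is the case $F=0$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:SIR} -- Well Posedness}

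\begin{proof}[Proof of Theorem~\ref{thm:wp}]
We first check that
\begin{equation}\label{eq:Kxy}
\int_0^T\lambda(x+t,y+t)\dd t\le\kappa_T\qquad\text{for a.e. }(x,y)\in X^2 .
\end{equation}
By Fubini's Theorem, on a.e.\ line parallel to the diagonal the bound in \textbf{(K)} holds for a.e.\ starting point in the quadrant $(\R^+)^2$. By Fatou's Lemma it then holds for every starting point on that line, including the one on the boundary of the quadrant. Since $\lambda$ vanishes outside the quadrant, \eqref{eq:Kxy} follows.

Apply Theorem~\ref{thm:gen} with $n=3$, $\Gamma=B_0$, $P_j=P(h_j)$, $A_1=A_3=0$ and $A_2=B_{\lambda(x+t,y+t)}-B_0$. Condition \textbf{(G.1)} is clear. Condition \textbf{(G.2)} follows from \textbf{(dr)} and Fubini's Theorem. By~\eqref{eq:Kxy}, \textbf{(G.3)} holds with $k=2\lambda(x+t,y+t)$ and $\kappa=2\kappa_T$. This gives existence, uniqueness and positivity on every $[0,T]$, hence on $\II$.

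We have $\trip{\tilde U}=M$. Moreover $\tilde U_1(\cdot,x)$ does not increase, so that
\[
|(P(h_j)-P(\tilde h_j))\,\tilde U(\theta_j-,x)|\le2\,|h_j-\tilde h_j|\,\tilde U_{o,1}(x).
\]
Thus~\eqref{eq:genstab} gives~\eqref{eq:stab}. By dominated convergence, $t\mapsto U(t)$ is continuous into $\LL1(X)$ at every $t$ for which the sets $\{x\in X_j:\theta_j(x)=t\}$ are null. The continuity of translations in $\LL1$ transfers this property to $(S,I,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Part 1.} Choose $n$ with $n\varepsilon e^{-2DT}\ge2\ln2$. The set
\[
Z=\Big\{(x,y)\in\left]0,+\infty\right[^2:\ \int_0^T\lambda(x+t,y+t)\dd t\ge n\Big\}
\]
has positive measure. By Lebesgue's density theorem, it fills at least $3/4$ of some square $J\times J'$. Hence the set $J_*$ of those $x\in J$ whose section fills at least half of $J'$ has measure $|J_*|\ge|J|/2$.

Take $S_o=\mathbf 1_J/|J|$ and $I_o=\varepsilon\mathbf 1_{J'}/|J'|$. A nonnegative solution satisfies $U_2(t,y)\ge e^{-2DT}I_o(y)$, so $\int_0^T\Lambda(t,x)\dd t\ge\ln2$ for a.e.~$x\in J_*$. For these $x$,
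\[
\bar U_1(T,x)-U_1(T,x)=\bar U_1(T,x)\Big(1-e^{-\int_0^T\Lambda\dd t}\Big)\ge\tfrac12\,e^{-DT}S_o(x).
\]
Integrating over $J_*$ proves the claim.

\textbf{Part 2.} Let $L=n(n-1)$ and $\delta=1/(2L)$. Let $v_0,\dots,v_L$ be an Eulerian circuit of the complete directed graph on $\{1,\dots,n\}$, so that the ordered pairs $(v_{l-1},v_l)$ are distinct. Choose a Lipschitz function $\chi$ with $\mathbf 1_{[0,2]}\le\chi\le\mathbf 1_{[-1,3]}$. Choose Lipschitz functions $\omega_l\ge0$ supported in $[\frac{l-1}L+\delta,\frac lL]$ with $\int\omega_l=2$. Define
\[
\lambda(a,a')=\sum_{l=1}^L\chi(a-10v_l)\,\omega_l(a'-10v_{l-1}).
\]
A segment $\{(a+s,a'+s):s\in[0,1]\}$ meets the support of at most one summand, and so $\kappa_1=2$. With $J_v=[10v,10v+\delta]$, take $S_o=\delta^{-1}\sum_{v=1}^n\mathbf 1_{J_v}$ and $I_o=\delta^{-1}\mathbf 1_{J_{v_0}}$.

Set $z_l=\int_{J_{v_l}}U^\varepsilon_2(l/L,x)\dd x$, so that $z_0=\varepsilon$. For $y\in J_{v_{l-1}}$, the function $t\mapsto\omega_l(y+t-10v_{l-1})$ is supported in $[\frac{l-1}L,\frac lL]$. As $U_2^\varepsilon$ is nondecreasing in time, we get $\int_0^{l/L}\Lambda(t,x)\dd t\ge2z_{l-1}$ for $x\in J_{v_l}$. Hence $z_l\ge1-e^{-2z_{l-1}}$. The map $z\mapsto1-e^{-2z}$ is increasing, vanishes at $0$ and has derivative $2$ there. Therefore $\liminf_{\varepsilon\to0+}z_L/\varepsilon\ge2^L$, while $\|U^\varepsilon(1)-\bar U(1)\|_{\LL1}\ge z_L$.
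\end{proof}

\subsection{Proofs Related to Section~\ref{sec:SIR} -- Optimal Strategies}

Until stated otherwise $T$ is finite, $\varphi$ is bounded and, under~\eqref{eq:times}, all dates are at most $T$. Set $m=|U_o|$ and $M=\|m\|_{\LL1}$. Formula~\eqref{eq:q} maps the controls onto
\[
\mathcal Q=\Big\{q\in\LL\infty(X;\R^N):\ q_j\ge0,\ \ \sum_jq_j\le1,\ \ q_j=0\text{ outside }X_j\Big\}.
\]
Indeed, $h_j=q_j/(1-\sum_{i<j}q_i)$, with $0/0=0$, is a right inverse. Outside $X_j$ the value of $\theta_j$ plays no role, and we replace it by the nearest point of $[0,T]$.

Let $\Lambda\ge0$ be integrable in $t$ for a.e.~$x$. Call $V[\Lambda]$ the solution to $\partial_tV=B_\Lambda V$, $V(0)=U_o$. Call $V^\theta[\Lambda]$ the solution to the same problem with the single jump $P(1)$ at the time $\theta\in[0,T]$. Define the convex combination
\[
\Phi[q,\theta,\Lambda]=\Big(1-\sum_jq_j\Big)V[\Lambda]+\sum_jq_j\,V^{\theta_j}[\Lambda].
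\]
By Lemma~\ref{lem:lin},
\begin{equation}\label{eq:lipV}
|V[\Lambda']-V[\Lambda]|(t,x)\le2m(x)\int_0^t|\Lambda'-\Lambda|(\tau,x)\dd\tau .
\end{equation}
The same bound holds for $V^\theta$, and hence for $\Phi[q,\theta,\cdot]$.

Observe that $P(h)=(1-h)\,\mathrm{Id}+h\,P(1)$. Moreover, the vectors with zero first component are fixed by every $P(h)$, and they form an invariant subspace for the flow. By induction on the dates, the linear problem with force $\Lambda$ and control $h$ is solved by $\Phi[q,\theta,\Lambda]$. In particular, the solution given by Theorem~\ref{thm:wp} satisfies
\begin{equation}\label{eq:dec}
U=\Phi[q,\theta,\Lambda],
\end{equation}
and by uniqueness it depends on $h$ only through $q$. Evaluating~\eqref{eq:dec} just before $\theta_j$ gives
\begin{align}
\CC_S&=\sum_j\int_Xq_j(x)\,V_1[\Lambda](\theta_j(x),x)\dd x,\label{eq:CS}\\
\CC_P&=\CC_P^{\rm rel}+\sum_{i<j}\int_Xh_j(x)\,q_i(x)\,\big|V^{\theta_i}[\Lambda](\theta_j(x),x)\big|\dd x .\label{eq:CP}
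\end{align}
We also allow dates to coincide, in which case we merge them and add the corresponding $q_j$. This does not change~\eqref{eq:rel}, \eqref{eq:dec} or~\eqref{eq:CS}.

\begin{proposition}\label{prop:weak}
Let a sequence of $N$-tuples of dates converge to positive dates. Let the $q^\ell$ be admissible for them, and let $q^\ell\to q$ weakly$^*$ in $\LL\infty$. Then $q$ is admissible for the limit dates, and $\EE$, $\CC_S$ and $\CC_P^{\rm rel}$ converge to their values at the limit.
\end{proposition}

\begin{proof}
We have $\theta^\ell_j\to\theta_j$ and $\mathbf 1_{X_j^\ell}\to\mathbf 1_{X_j}$ a.e., so $q\in\mathcal Q$. Let $U^\ell,\Lambda^\ell$ and $U,\Lambda$ be the corresponding solutions and forces. Put
\[
W^\ell(t,x)=\int_0^t|\Lambda^\ell-\Lambda|(\tau,x)\dd\tau,\qquad
r^\ell=\Phi_2[q^\ell,\theta^\ell,\Lambda]-\Phi_2[q,\theta,\Lambda].
\]
Then $W^\ell\le2\kappa_TM$ and $|r^\ell|\le m$. By~\eqref{eq:lipV} and~\eqref{eq:dec},
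\begin{equation}\label{eq:res}
|U_2^\ell-U_2-r^\ell|\le2m\,W^\ell .
\end{equation}
With every $V$ computed with the fixed force $\Lambda$,
\[
r^\ell=\sum_j(q_j^\ell-q_j)\big(V_2^{\theta_j}-V_2\big)+\sum_jq_j^\ell\big(V_2^{\theta_j^\ell}-V_2^{\theta_j}\big).
\]
The last sum tends to $0$ a.e., since $|V_2^{\theta'}-V_2^\theta|\le m\,\big|\int_\theta^{\theta'}\Lambda\dd\tau\big|$. Both sums are bounded by a multiple of $m$. Hence, for every $t$,
\begin{equation}\label{eq:weak}
\int_Xg(y)\,r^\ell(t,y)\dd y\to0\qquad\text{whenever }g\,m\in\LL1(X).
\end{equation}
Define
\[
e^\ell(x)=\int_0^T\Big|\int_X\lambda(x+t,y+t)\,r^\ell(t,y)\dd y\Big|\dd t .
\]
By~\eqref{eq:Kxy}, $\int_0^T\!\int_X\lambda(x+t,y+t)\,m(y)\dd y\dd t\le\kappa_TM$ for a.e.~$x$. So~\eqref{eq:weak} applies to $g=\lambda(x+t,\cdot+t)$ for a.e.~$(t,x)$. By dominated convergence, $e^\ell\to0$ a.e. Since $e^\ell\le\kappa_TM$, also $e^\ell\to0$ in $\LL1(\mu)$, where $\mathrm d\mu=m\dd x$.

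By~\eqref{eq:res} and the definition of the forces, $W^\ell\le e^\ell+KW^\ell$ with $k=2\lambda(x+t,y+t)$. Lemma~\ref{lem:G} then gives
\begin{equation}\label{eq:strong}
\int_Xm(x)\,W^\ell(T,x)\dd x\le G(2\kappa_TM)\int_Xe^\ell\dd\mu\to0 .
\end{equation}
The convergence of $\EE$ follows from~\eqref{eq:res}, \eqref{eq:weak} and~\eqref{eq:strong}. By~\eqref{eq:lipV}, \eqref{eq:strong} and the continuity of $V[\Lambda]$ in time,
\[
V[\Lambda^\ell](\theta^\ell_j(\cdot),\cdot)\to V[\Lambda](\theta_j(\cdot),\cdot)\qquad\text{strongly in }\LL1(X).
\]
Pairing this with the weak$^*$ convergence of $q_j^\ell$ in~\eqref{eq:rel} and~\eqref{eq:CS} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Here $\II$ and $\varphi$ may be unbounded. The case of $\CC_P$ with $N=1$ is that of $\CC_P^{\rm rel}$, by~\eqref{eq:CP}. Take a minimizing sequence. Along a subsequence the dates converge, and the $q^\ell$ converge weakly$^*$ to an admissible $q$.

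For a finite $T\in\II$, large enough to exceed or equal all the times under~\eqref{eq:times}, restrict to $[0,T]$ and replace $\varphi$ by $\min\{\varphi,n\}$. The restriction multiplies $q_j^\ell$ by indicator functions that converge a.e., so it preserves weak$^*$ convergence. By Proposition~\ref{prop:weak}, the truncated cost and effect converge. The original functionals are the suprema of the truncated ones over $T$ and $n$, hence they are lower semicontinuous along the sequence. So $q$ satisfies the constraint and is optimal, and it comes from a control $h$. If some limit dates coincide, merge them and place the spare dates elsewhere in the given interval, with zero control.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By~\eqref{eq:CP}, $\CC_P^{\rm rel}\le\CC_P$, with equality if for a.e.~$x$ at most one of the $h_j(x)$ is nonzero.

Let $q$ correspond to $h$. Divide $\left]-T,\ell\right]$ into finitely many intervals $J$ of length at most $1/\ell$, each of them either contained in $X_j$ or disjoint from it, for every $j$. In each $J$ choose disjoint subintervals $J_1,\dots,J_N$ with $|J_j|=\int_Jq_j$. Let $h_j^\ell$ be the indicator function of the union of the $J_j$. Then $q^\ell=h^\ell$, $q^\ell\to q$ weakly$^*$ and $\CC_P(h^\ell)=\CC_P^{\rm rel}(h^\ell)$. Proposition~\ref{prop:weak} gives the required limits.

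For either problem in~\eqref{eq:opt}, let $\mathcal V(c)$ and $\mathcal V^{\rm rel}(c)$ be the values at level $c$ for $\CC_P$ and for $\CC_P^{\rm rel}$, with $\inf\emptyset=+\infty$. The above shows that $\mathcal V^{\rm rel}(c)\le\mathcal V(c)\le\mathcal V^{\rm rel}(c')$ whenever $c'<c$. So the two values agree at every continuity point of the monotone function $\mathcal V^{\rm rel}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\textbf{The example.} The population consists of three groups of cohorts, each parametrized by $y\in[0,1]$:
\begin{itemize}
\item the \emph{targets}, $x=200+y$, with $U_o=(1,0,0)$;
\item the \emph{sources}, $x=400+y$, with $U_o=(0,1,0)$;
\item the \emph{newborns}, $x=y-8$, with $U_o=(s(y),0,0)$, where $s>0$ is chosen below.
\end{itemize}
Take $\bar a_1=202$ and $\bar a_2=206$, respectively $\bar t_1=2$ and $\bar t_2=6$. Any further dates are ages above $600$, respectively times in $[20,100]$. In both policies the targets meet the first date during $[1,2]$ and the second during $[5,6]$. The newborns meet neither of these two dates.

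Choose nonnegative Lipschitz functions as follows:
\[
\begin{array}{c|cccc}
&\psi_1&\psi_2&\omega&\rho\\\hline
\text{support in}&[403,404]&[412,413]&[1,2]&[10,11]\\
\text{integral}&\ln2&\ln2&2&\ln4
\end{array}
\]
Let $\chi$ be Lipschitz with $\mathbf 1_{[0,350]}\le\chi\le\mathbf 1_{[0,390]}$ on $\R^+$. Let $g(\xi)=6|\xi|(1-|\xi|)$ for $|\xi|\le1$, and $g=0$ elsewhere. Define
\[
\lambda(a,a')=\chi(a)\,(\psi_1+\psi_2)(a')+\omega(a)\,g(a'-a-208),\qquad r_I(t,a)=\rho(t)\,\chi(a).
\]

\textbf{The solution.} The sources remain infected at all times. On the other two groups they exert the force $\beta_1(t)+\beta_2(t)$, where $\beta_i(t)=\int_0^1\psi_i(400+y+t)\dd y$. Each $\beta_i$ has integral $\ln2$; $\beta_1$ is supported in $[2,4]$ and $\beta_2$ in $[11,13]$. The second term in $\lambda$ acts only from the targets on the newborns, and only during $[8,10]$. No infection occurs after $t=13$. Put
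\[
f_i(t)=1-e^{-\int_0^t\beta_i},\qquad\varrho(t)=e^{-\int_0^t\rho},\qquad\Omega(a)=\tfrac12\int_0^a\omega .
\]
Regard the controls on the targets as functions $h_1,h_2$ of $y$, and let $p_1=1-h_1$ and $p_2=(1-h_1)(1-h_2)$. Then
\[
U_2(t,200+y)=p_1(y)\,\varrho(t)\,f_1(t)+\tfrac12\,p_2(y)\,f_2(t).
\]
This equals $p_1(y)/2$ for $t\in[8,10]$. Consequently, $U_2(t,y-8)=0$ for $t\le8$, while for $t\ge8$
\[
U_2(t,y-8)=s(y)\,\Psi(t,y,z(y)),
\]
where
\[
z(y)=\int_0^1g(y'-y)\,p_1(y')\dd y',\qquad
\Psi(t,y,z)=\varrho(t)\big(1-e^{-\Omega(t+y-8)\,z}\big)+f_2(t)\,e^{-z}.
\]
On $[-1,1]$, $g$ coincides with a nonnegative $1$-periodic function. Its mean is $1$ and its other Fourier coefficients are $-3/(\pi k)^2\ne0$. Therefore $0\le z\le1$ and $\int_0^1z=\int_0^1p_1$, and $z\equiv1/2$ if and only if $p_1=1/2$ a.e.

\textbf{The functionals.} Let $F(y,z)=\int_8^{100}\Psi(t,y,z)\dd t$. For $t\ge13$ we have $\Psi=(1+e^{-z})/4$. For $t\in[8,13]$ and $z\ge0$ we have $|\partial_z\Psi|\le1$ and $|\partial_z^2\Psi|\le1$. Since $87/(4e)>5$, it follows that $\partial_zF<0$ and $\partial^2_zF>0$ on $[0,1]^2$. Set
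\[
\alpha_1=\int_0^{100}\varrho f_1\dd t,\qquad\alpha=\frac12\int_0^{100}f_2\dd t,\qquad s(y)=-\frac{\alpha_1}{\partial_zF(y,1/2)} .
\]
The function $s$ is positive and Lipschitz continuous, so all the data are in $\BV$. By the choice of $s$, the map $z\mapsto\alpha_1z+s(y)F(y,z)$ is strictly convex on $[0,1]$ and has its minimum at $z=1/2$. Summing over the three groups,
\[
\EE=100+\alpha\int_0^1p_2\dd y+\int_0^1\big(\alpha_1z(y)+s(y)F(y,z(y))\big)\dd y
=b_0+\alpha\int_0^1p_2\dd y+\Delta .
\]
Here $b_0$ is a constant, $\Delta\ge0$, and $\Delta=0$ if and only if $h_1=1/2$ a.e.

Since nobody dies, $\CC_P=\int_0^1(h_1+h_2)\dd y+\CC'$. The term $\CC'\ge0$ counts all doses other than those given to the targets at the first two dates, and these doses do not affect $I$. Using $h_1+h_2=1-p_2+h_1h_2$ and setting $b=b_0+\alpha$, we obtain
\begin{equation}\label{eq:id}
\EE+\alpha\,\CC_P=b+\Delta+\alpha\int_0^1h_1h_2\dd y+\alpha\,\CC'\ \ge\ b .
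\end{equation}
Equality forces $h_1=1/2$ and $h_2=0$ a.e.\ and $\CC'=0$, and hence $\CC_P=1/2$.

\textbf{Conclusion.} Fix $c\in\left]1/2,1\right[$. Let $h_1^\ell$ be the indicator function of $\bigcup_{i=0}^{\ell-1}\big[\frac i\ell,\frac{2i+1}{2\ell}\big[$, let $h_2^\ell=(2c-1)(1-h_1^\ell)$, and give no other dose. Then $\CC_P=c$ and $h_1^\ell h_2^\ell=0$. Moreover $z^\ell\to1/2$ uniformly, so $\Delta\to0$ and, by~\eqref{eq:id}, $\EE\to b-\alpha c$.

Together with~\eqref{eq:id}, this gives the value of the first infimum. The same controls, with $c$ replaced by any $c'\in\left]c,1\right[$, satisfy $\EE\le b-\alpha c$ for large $\ell$. Letting $c'\to c$ and using~\eqref{eq:id} again gives the value of the second.

A control attaining either infimum would satisfy both $\CC_P\le c$ and $\EE\le b-\alpha c$. By~\eqref{eq:id}, both would be equalities, and equality would hold in~\eqref{eq:id}. Then $c=\CC_P=1/2$, a contradiction.
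\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ADP} L.~Almeida, R.~Ducasse, and E.~Paparelli. Optimizing vaccine allocation in an age-structured SIR model. arXiv:2605.18256, 2026.

\bibitem{AS} B.~Azmi and N.~Schlosser. Optimal control of general nonlocal epidemic models with age and space structure. arXiv:2503.01466, 2025.

\bibitem{CCF} C.~Castillo-Chavez and Z.~Feng. Global stability of an age-structure model for TB and its applications to optimal vaccination strategies. \emph{Math. Biosci.}, 151:135--154, 1998.

\bibitem{CG} R.~M. Colombo and M.~Garavello. Well posedness and control in a nonlocal SIR model. \emph{Appl. Math. Optim.}, 84(1):737--771, 2021. Theorem numbers refer to arXiv:1910.07389.

\bibitem{CG2} R.~M. Colombo and M.~Garavello. Optimizing vaccination strategies in an age structured SIR model. \emph{Math. Biosci. Eng.}, 17(2):1074--1089, 2020.

\bibitem{CGMR} R.~M. Colombo, M.~Garavello, F.~Marcellini, and E.~Rossi. General renewal equations motivated by biology and epidemiology. arXiv:2301.01539, 2023.

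\bibitem{Inaba} H.~Inaba. \emph{Age-Structured Population Dynamics in Demography and Epidemiology}. Springer, 2017.

\bibitem{Inaba2} H.~Inaba. Basic concepts for the Kermack and McKendrick model with static heterogeneity. arXiv:2311.11247, 2023.

\bibitem{KM} W.~O. Kermack and A.~G. McKendrick. A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{MP} L.~Malaguti and S.~Perrotta. Topological degree methods for age-structured epidemic models. arXiv:2603.12943, 2026.

\bibitem{Muller} J.~M\"uller. Optimal vaccination patterns in age-structured populations. \emph{SIAM J. Appl. Math.}, 59:222--241, 1998.

\bibitem{Tartar} L.~Tartar. Some existence theorems for semilinear hyperbolic systems in one space variable. MRC Technical Summary Report, University of Wisconsin, 1980.

\bibitem{Warga} J.~Warga. \emph{Optimal Control of Differential and Functional Equations}. Academic Press, 1972.

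\end{thebibliography}
}

\end{document}
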